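\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\unif}{\mathrm{Unif}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Dynamic Posted Prices for the\\ Blockchain Transaction Fee Market}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A blockchain that sells block space at a posted price has to learn that price
from the transactions it has already accepted. Ferreira, Moroz, Parkes, and
Stern gave an incentive compatible mechanism for this task that obtains $1/4$ of
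the optimal welfare at equilibrium. They proved that its expected price update
converges when values are bounded, a function derived from the value
distribution is strictly concave and Lipschitz, and the step size is tuned to
the Lipschitz constant.

We remove these hypotheses and obtain the optimal constant. Our mechanism knows
only the block size $m$. For all independent values with finite means, atoms
included, its realized prices converge almost surely, and its limiting welfare
is at least $\gamma_m=1-e^{-m}m^m/m!\approx1-1/\sqrt{2\pi m}$ of the optimum.
After any change in demand it regains this guarantee at a rate that does not
depend on the value distributions. The constant $\gamma_m$ is known from static
pricing with a known prior. We show that no mechanism in this model that is
incentive compatible for bidders and miners can exceed it, whether or not it
posts a price. We also show that memory is needed: no rule that reads only the
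last price and the last block is stable, in the sense of Ferreira et al., and
approximately efficient for all distributions.
\end{abstract}

\tableofcontents

\section{Introduction}

Space in a block is scarce, and it is allocated by a miner who is free to ignore
the protocol's instructions. Posted prices suit this setting. A user has nothing
to gain by shading her bid, and a miner has nothing better to do than fill the
block. The difficulty lies in choosing the price, because the protocol does not
know the demand and never sees a rejected bid.

Ferreira, Moroz, Parkes, and Stern~\cite{FMPS} formalized this problem and
studied rules that compute the next price from the current price and block. One
is the utilization-based rule of Ethereum's EIP-1559, which yields their UDPP
mechanism. Their main result concerns a truncated welfare-based rule, which
yields their TWDPP mechanism. For i.i.d.\ values, TWDPP obtains $1/4$ of the
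optimal welfare at equilibrium. The iteration of its expected update converges
if values are bounded, the kernel of the update is strictly concave and
$L$-Lipschitz, and the step size is at most $1/(L+1)$. A protocol designer
cannot verify these conditions in advance, and both mechanisms oscillate forever
when more than $m$ bidders all have the same value.

We ask whether one mechanism can be stable for every demand, and how much
welfare it can guarantee. For blocks with $m$ slots, let
\[
\gamma=\gamma_m:=1-e^{-m}\frac{m^m}{m!}.
\]
Thus $\gamma_1=1-1/e$, $\gamma_{100}\approx0.96$, and $\gamma_m\to1$.

Our main result is the \emph{Quantile-Based Dynamic Posted-Price} (QDPP)
mechanism. It is incentive compatible for myopic bidders and miners, and its
only parameter is $m$. Whenever values are independent with finite means, its
prices converge almost surely and its limiting welfare is at least $\gamma_m$
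times the optimum (Theorem~\ref{thm:stability}). This is a statement about the
random prices that users actually face. It comes with a finite-time bound that
holds on every interval of stationary demand, whatever happened before
(Theorem~\ref{thm:rate}).

Three further results mark the limits of this guarantee. First, no incentive
compatible mechanism in the model of~\cite{FMPS} guarantees more than
$\gamma_m$, even if values are i.i.d.\ from a known continuous distribution
(Theorem~\ref{thm:upper}). Second, without independence no constant is possible
(Proposition~\ref{prop:correlated}). Third, no single update rule of the kind
studied in~\cite{FMPS} is stable and approximately efficient for all
distributions (Theorem~\ref{thm:memoryless}). Such rules do not need concavity
(Proposition~\ref{prop:lipschitz}), but they do need tuning.

\subsection{Brief technical overview}

\noindent\textbf{Which price should the mechanism seek?}
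Arnosti and Ma~\cite{AM} showed that a threshold which fills a $\gamma$ fraction
of the slots in expectation obtains a $\gamma$ fraction of the optimal welfare.
We take this as our target $q^*$. With atoms, their threshold rejects some tied
bids at random, which a miner with spare room would refuse to do. We instead
serve bids equal to the price after all higher bids. This preserves incentives,
but the mechanism must now hit the atom exactly. A price slightly below it lets
a crowd of marginal bidders displace the valuable ones, and a price slightly
above it leaves the block nearly empty.

\vspace{1mm}\noindent\textbf{How can a price be hit exactly?}
We raise the price only to a bid recorded on the chain. The number of bids above
$z$ in a block is at most the number of slots that bidders above $z$ could have
filled. A suitable quantile of recent bids is therefore a lower confidence bound
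on $q^*$, and the price climbs to $q^*$ without overshooting. We measure its
progress by the expected number of bidders that each raise excludes, so the
shape of the distribution never enters. A separate test detects that the price
is too high and restarts the climb.

\vspace{1mm}\noindent\textbf{Why can no other mechanism do better?}
A miner facing one real bid can surround it with any fake bids he likes. As a
result each bidder has a cap: she never pays more than the cap, and she pays
nothing if she bids below it. In a large market this forces the mechanism to
treat all bids above the cap almost alike, as a posted price does.

\subsection{Related work}

The incentive framework is due to Roughgarden~\cite{R} and Ferreira et
al.~\cite{FMPS}. Leonardos et al.~\cite{L1,L2} show that EIP-1559 can be chaotic
and that its average block size nevertheless stays near the target. Angeris,
Diamandis, and Moallemi~\cite{ADM} bound the regret of fee updates against a
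fixed price. Babaioff and Nisan~\cite{BN} obtain near-optimal welfare for
patient bidders when blocks may exceed the benchmark's size. Our bidders are
impatient, and our benchmark is the optimal allocation of the same $m$ slots.
Fake bids are a standard source of impossibility results for fee mechanisms; see
Chung and Shi~\cite{CS}. Our upper bound does not assume resistance to
collusion.

For static thresholds with a known prior, the guarantee $\gamma_m$ is due to
Yan~\cite{Y} for i.i.d.\ values, to Ehsani et al.~\cite{EHKS} for $m=1$, and to
Arnosti and Ma~\cite{AM} in general. We use the last result as a black box.
Arnosti and Ma also show that $\gamma_m$ is tight for static thresholds, and our
hard instance adapts theirs. The split of welfare into revenue and surplus is
standard; see~\cite{CDL}. What we add is a way to reach this guarantee from
on-chain data for every distribution, and its optimality among all incentive
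compatible mechanisms.

For a fixed continuous distribution, stochastic approximation~\cite{RM} is the
classical way to find a price with a given utilization. It does not land on
atoms, and its rate depends on the distribution. Regret bounds for learning
thresholds from censored feedback, such as~\cite{AGNZ}, scale with the largest
possible payoff. Our tests over all recent windows follow the idea of sequential
change detection~\cite{P}. The convergence argument in
Proposition~\ref{prop:lipschitz} is Hillam's~\cite{H}.

\section{Model}

\subsection{Preliminaries}

We work in the model of~\cite{FMPS}. At each time $t=1,2,\ldots$, finitely many
bidders with identities in $\mathbb N$ arrive. Bidder $i$ has a private value
$v_i\ge0$, bids $b_i\ge0$, and leaves at the end of the step. The active miner
publishes a block $B_t$ of at most $m$ bids, and these bidders are
\emph{served}. He may omit real bids and add fake ones, with any amounts and any
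other identities.

The blockchain sees only $B_1,\ldots,B_t$. From this information it decides
whether $B_t$ is valid and charges each $i\in B_t$ a payment $p_i\ge0$, which
goes to the miner.\footnote{Nothing changes if the miner receives a fixed
positive fraction of each payment. General burning rules are outside the model.}
A mechanism consists of these rules and an intended, possibly randomized,
allocation of the real bids. A served bidder has utility $v_i-p_i$. The miner's
utility is the total payment of the real bidders.

\subsection{Mechanism design}

\begin{definition}[Admissible mechanism]
A mechanism is \emph{admissible} if the following hold for every history and
every set of bidders.
\begin{itemize}\itemsep0em
\item \textbf{Individually rational.} In every valid block, $p_i\le b_i$.
\item \textbf{Ex post IC for myopic bidders.} Whatever the other bids are,
bidding $v_i$ maximizes bidder $i$'s expected utility.
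\item \textbf{DSIC for myopic miners.} Whatever the bids are, the intended
allocation maximizes the miner's expected utility.
\end{itemize}
\end{definition}

A \emph{demand} consists of $n$ independent values $v_i\sim F_i$ with finite
means. We write $\opt$ for the expected sum of the $\min\{m,n\}$ largest values,
and assume $\opt>0$. The \emph{welfare} of a step is the expected total value of
the served bidders, given the history.

\begin{definition}[Epoch]
An \emph{epoch} is a finite or infinite interval of time steps in which bidders
and miners follow the mechanism and each value profile is drawn from one fixed
demand, independently of the past. The history before the epoch is arbitrary,
and we condition on it.
\end{definition}

\section{Balanced Posted Prices}\label{sec:balanced}

At posted price $q\ge0$, a block is valid if all its bids are at least $q$, and
each served bidder pays $q$. The \emph{random maximal} (RM) rule of~\cite{FMPS}
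serves as many eligible bidders as possible, chosen uniformly at random. We
change only its treatment of ties.

\begin{definition}[Strict random maximal allocation rule]
The \emph{strict random maximal} (SRM) rule serves as many bidders with $b_i>q$
as possible, chosen uniformly at random. It fills the remaining slots in the
same way from the bidders with $b_i=q$.
\end{definition}

For continuous distributions, SRM and RM agree almost surely.

\begin{proposition}\label{prop:ic}
Any mechanism that posts a price determined by the history and uses the SRM rule
is admissible.
\end{proposition}
\begin{proof}
Individual rationality is immediate. The miner earns $q$ per real bid, and SRM
includes as many real bids as possible. A bidder with $v_i\le q$ cannot obtain
positive utility and gets zero by bidding truthfully. A bidder with $v_i>q$
wants to maximize her chance of being served. All bids above $q$ give the same
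chance, and no other bid gives a larger one.
\end{proof}

Fix a demand, and let $W(q)$ be the welfare of SRM at price $q$. Let $N(q)$ and
$N^+(q)$ count the bidders with $v_i\ge q$ and with $v_i>q$. Define
\[
u(q):=\frac{\E\min\{N(q),m\}}m,\qquad
u^+(q):=\frac{\E\min\{N^+(q),m\}}m,\qquad
\lambda(q):=\E N^+(q).
\]
The function $u^+$ is nonincreasing, right-continuous, and tends to $0$. For
$q>0$, its left limit at $q$ is $u(q)$.

\begin{definition}[Balanced price]
Let $q^*:=\min\{q\ge0:u^+(q)\le\gamma\}$. The \emph{imbalance} of $q$ is
\[
\eps(q):=\begin{cases}
u^+(q)-\gamma&\text{for }q<q^*,\\
0&\text{for }q=q^*,\\
\max\{\gamma-u(q),0\}&\text{for }q>q^*.
\end{cases}
\]
A price is \emph{balanced} if $\eps(q)=0$. It is \emph{near} if
$\eps(q)\le\sigma:=1/(6\sqrt m)$, and \emph{far} otherwise.
\end{definition}

Note that $u(q)\ge\gamma$ whenever $0<q\le q^*$.

\begin{lemma}\label{lem:welfare}
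Every near price satisfies $W(q)\ge(\gamma-37\eps(q))\opt$. In particular, every
balanced price satisfies $W(q)\ge\gamma\,\opt$.
\end{lemma}

This is a robust form of the theorem of Arnosti and Ma. The proof is in
Appendix~\ref{app:balanced}.

\vspace{1mm}\noindent\textit{Remark.}
The treatment of ties matters, as observed for $m=1$ in~\cite{EHLM}. Let each
value be $mn$ with probability $n^{-2}$ and $1$ otherwise. As $n\to\infty$, we
have $\opt\to2m$, while RM obtains at most $m+o(1)$ at every price.

\section{Memoryless Update Rules}\label{sec:memoryless}

A \emph{memoryless rule} maps a price $q>0$ and the bid amounts in a block $B$
to the next price $T(q,B)>0$. In this section, values have continuous
distributions and miners use RM. Put $E_T(q):=\E[T(q,B)]$. In~\cite{FMPS}, a
rule is \emph{asymptotically stable} if the orbit
$q_0,E_T(q_0),E_T^2(q_0),\ldots$ converges to an equilibrium price from every
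$q_0>0$. We allow the limit to depend on $q_0$.

For UDPP and TWDPP, $E_T(q)=\alpha g(q)+(1-\alpha)q$ with $\alpha\in(0,1)$.
Their \emph{kernels} $g$ have a parameter $\delta>0$ and are, respectively,
\begin{align*}
g_U(q)&=(1+\delta)q\,u(q),\\
g_{TW}(q)&=\E\Big[\frac{\mathbf 1_{N(q)<m}}m\sum_{i:v_i\ge q}
\min\{v_i,(1+\delta)q\}+(1+\delta)q\,\mathbf 1_{N(q)\ge m}\Big].
\end{align*}
Known tools already improve the analysis of both mechanisms.

\begin{proposition}\label{prop:lipschitz}
Suppose $g\in\{g_U,g_{TW}\}$ is $L$-Lipschitz and $\alpha\le1/(L+1)$. Then every
orbit of $E_T$ converges monotonically to some $z\ge0$. For UDPP with
$1+\delta=1/\gamma$, we have $W(z)\ge\gamma\,\opt$. For TWDPP, we have
$W(z)\ge\frac{\min\{1,\delta\}}{1+\delta}\opt$.
\end{proposition}

Thus concavity and bounded values are unnecessary, and the guarantee of TWDPP
doubles. The step size still depends on the demand. One might hope to avoid this
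by using the observed bids more cleverly. The next theorem rules that out. Call
a distribution \emph{simple} if it is a finite mixture of uniform distributions
on bounded intervals of positive length. Such a distribution has bounded support
and bounded density.

\begin{theorem}\label{thm:memoryless}
Fix $m$ and $c\in(0,1)$. Let $T$ be a memoryless rule such that $E_T$ is finite
and continuous for all i.i.d.\ demands with a simple distribution.\footnote{The
definition of fixed-point iteration in~\cite{FMPS} also requires continuity. We
do not require $T$ itself to be continuous.} Then for some such demand and some
$q_0>0$, the orbit of $q_0$ either fails to converge or converges to a price $z$
with $W(z)<c\,\opt$.
\end{theorem}

The idea is that an efficient rule must raise the price after full blocks, which
may conceal much higher bids, and lower it after an empty block. If most values
lie in a short enough interval, the expected price jumps across that interval in
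both directions. Both proofs are in Appendix~\ref{app:memoryless}.

\section{The Quantile-Based Dynamic Posted-Price Mechanism}\label{sec:qdpp}

We now let the price depend on several past blocks. A \emph{window} is a
sequence of consecutive blocks that were all sold at the same price. A window of
$k$ blocks ending at time $t$ has \emph{margin}
\[
r=r(k,t):=4\sqrt{mk\ln(t+1)}.
\]

\begin{definition}[Quantile-Based Dynamic Posted-Price mechanism]
The \emph{QDPP} mechanism starts at any price $q_1\ge0$ and uses the SRM rule.
After block $t$, it examines the windows ending at $t$ and takes the first
applicable action.
\begin{enumerate}[label=(\arabic*)]\itemsep0em
\item \textbf{Raise.} If some window contains at least $\gamma mk+2r$ bids
strictly above $q_t$, take the shortest such window and let $q_{t+1}$ be its
$\lceil\gamma mk+r\rceil$-th highest bid.
\item \textbf{Reset.} If $q_t>0$ and some window contains at most $\gamma mk-r$
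bids, let $q_{t+1}=0$.
\item \textbf{Hold.} Let $q_{t+1}=q_t$.
\end{enumerate}
\end{definition}

Raises and resets always change the price. The mechanism records nothing on the
chain beyond the winning bids, and it is admissible by
Proposition~\ref{prop:ic}.

\subsection{Stability}

Consider a window with price $q$ inside an epoch. If $q<q^*$, define
\[
\theta(q):=\frac{\eps(q)}{18}\max\Big\{m,\frac{\lambda(q)}2\Big\},\qquad
J(q):=\{z>q:\lambda(q)-\lambda(z)<\theta(q)\}.
\]
The set $J(q)$ consists of the prices to which a raise would make too little
progress.

\begin{definition}[Good window]\label{def:good}
A window inside an epoch is \emph{good} if the following hold, and \emph{bad}
otherwise.
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item The sums over the window of $\min\{N(q),m\}$, $\min\{N^+(q),m\}$, and
$\min\{N^+(q^*),m\}$ differ by less than $r$ from $km\,u(q)$, $km\,u^+(q)$, and
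$km\,u^+(q^*)$, respectively.
\item If $q<q^*$, the window contains fewer than $\max\{r,km\eps(q)/3\}$ bids in
$J(q)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
For any $s\le t$ in an epoch, the probability that blocks $s,\ldots,t$ form a
bad window is at most $7(t+1)^{-6}$.
\end{lemma}

\begin{lemma}\label{lem:moves}
Consider a good window with price $q$, length $k$, and margin $r$.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item If it triggers a reset, then $q>q^*$.
\item If it is used to raise the price to $q'$, then $q<q'\le q^*$ and
$\lambda(q')\le(1-\eps(q)/36)\lambda(q)$. If $q$ is near, then also
$\eps(q')\le(1-1/666)\eps(q)$.
\item If the price is held after its last block, then $km\,\eps(q)<3r$.
\end{enumerate}
\end{lemma}

We prove both lemmas in Appendix~\ref{app:qdpp}. They yield our main theorem.

\begin{theorem}\label{thm:stability}
For every demand, in an infinite epoch following any history, the prices of the
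QDPP mechanism converge almost surely to a balanced price $q_\infty$. Moreover,
almost surely,
\[
W(q_\infty)\ge\gamma_m\opt\qquad\text{and}\qquad
\liminf_{t\to\infty}W(q_t)\ge\gamma_m\opt.
\]
If $q^*=0$ or $u(q^*)>\gamma$, the price is almost surely eventually constant.
\end{theorem}
\begin{proof}
At most $t$ windows end at time $t$. By Lemma~\ref{lem:good} and the
Borel--Cantelli lemma, almost surely only finitely many windows are bad. Discard
the blocks of the epoch up to the end of the last bad window. Divide the
remaining blocks into maximal \emph{runs} of constant price.

The first run may end with an arbitrary move, since the window responsible may
include earlier blocks. Every later move is caused by a good window. By
Lemma~\ref{lem:moves}, if the second run has a price above $q^*$, it can end
only with a reset. From a price at most $q^*$, the only possible move is a raise
to a price at most $q^*$. Hence
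\begin{equation}\label{eq:structure}
\text{from the third run on, prices are at most $q^*$ and every move is a raise.}
\end{equation}

Suppose there is a last run, with price $q$ and first block $s$. Then
Lemma~\ref{lem:moves}(c) gives $\eps(q)<3r(k,s+k-1)/(km)$ for all $k$, so
$\eps(q)=0$.

Suppose instead that there are infinitely many runs. By~\eqref{eq:structure},
the prices eventually stay below $q^*$ and increase to some $q_\infty\le q^*$.
Below $q^*$ we have $\lambda(q)\ge m\,u^+(q)>1/2$. By Lemma~\ref{lem:moves}(b),
the imbalances of these runs therefore have a finite sum, and so
$u^+(q_t)\to\gamma$. It follows that $u^+(q_\infty)\le\gamma$, so
$q_\infty=q^*$. It also follows that $q^*>0$ and $u(q^*)=\gamma$, which proves
the last assertion.

In both cases $q_\infty$ is balanced and $\eps(q_t)\to0$.
Lemma~\ref{lem:welfare} gives the welfare bounds.
\end{proof}

For example, if $n\ge m$ bidders all have value $v>0$, the price reaches exactly
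$v$ and stays there. On this demand both UDPP and TWDPP oscillate~\cite{FMPS}.

\subsection{Welfare guarantee after a change in demand}

\begin{theorem}\label{thm:rate}
There is an absolute constant $C$ such that, for every demand with $n$ bidders
and every epoch of $K$ blocks $t_0,\ldots,t_1$ following any history, the QDPP
mechanism satisfies
\[
\E\Big[\frac1K\sum_{t=t_0}^{t_1}W(q_t)\Big]\ge
\bigg(\gamma_m-C\sqrt{\frac{\ln(t_1+1)}{mK}}
-C\,\frac{\sqrt m\,\ln(2n)\ln(t_1+1)}K\bigg)\opt.
\]
\end{theorem}

The mechanism is not told when the epoch begins. The bound involves neither the
value distributions nor the inherited price, and the age of the chain enters
only through its logarithm. For the proof, in Appendix~\ref{app:qdpp}, we show
that far runs are short and few, and that the imbalances of near runs decay
geometrically.

\vspace{1mm}\noindent\textit{Remark.}
Unlike TWDPP, our mechanism reads the bids in full blocks, so a forward-looking
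miner might select high bids to speed up the climb. Such selection does not
affect the bound $q'\le q^*$ in Lemma~\ref{lem:moves}(b), whose proof uses only
that a block holds at most $m$ real, truthful bids. As in~\cite{FMPS}, the
formal incentive guarantees are for myopic miners.

\section{Limits of Admissible Mechanisms}\label{sec:limits}

An admissible mechanism need not post a price. Payments may depend on the other
winning bids, and slots may be given away by lottery. All admissible mechanisms
nevertheless share one feature.

\begin{lemma}\label{lem:cap}
Fix an admissible mechanism and a history. Each identity $i$ has a \emph{cap}
$c_i\in[0,\infty)$ such that, in every valid block containing $i$, we have
$p_i\le c_i$, and $p_i=0$ if $b_i<c_i$.
\end{lemma}
\begin{proof}
Let $R(b)\le b$ be the supremum of $p_i$ over valid blocks in which $i$ bids
$b$, or zero if there are none. Suppose $R(b)>0$ and $i$ is the only real
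bidder, with bid $b$. Using fake bids, the miner can earn an amount arbitrarily
close to $R(b)$, and he can never earn more. Hence the intended allocation
serves $i$ and charges $R(b)$ with probability one. Incentive compatibility for
this lone bidder then forces all positive values of $R$ to coincide. Let $c_i$
be this common value, or zero if $R$ vanishes. If $p_i>0$ in a valid block, then
$p_i\le R(b_i)=c_i\le b_i$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $m$ and $\zeta>0$, there are $n$ and a simple distribution $F$ with
the following property. For every admissible mechanism and every history, there
are $n$ identities such that, when their values are i.i.d.\ from $F$, the
welfare is at most $(\gamma_m+\zeta)\opt$. If validity and payments do not
depend on identities, any $n$ identities will do.
\end{theorem}

The mechanism here may be tailored to $n$ and $F$. Our instance adds a large
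crowd of nearly worthless bidders to a smoothed version of the example
in~\cite{AM}. The crowd makes the chance of a free slot negligible, and
Lemma~\ref{lem:cap} then keeps the mechanism from favoring the rare high
bidders. The same lemma shows that independence is needed.

\begin{proposition}\label{prop:correlated}
For every $m$ and $n\ge2$, there is an exchangeable distribution of $n$ bounded
values on which every admissible mechanism, after every history, obtains at most
$(3m+2)/n$ of the optimal welfare.
\end{proposition}

Up to a constant factor, this is what a free lottery achieves. Both proofs are
in Appendix~\ref{app:limits}.

\section{Conclusion}

For independent values, the best welfare guarantee of a fee mechanism that pays
its revenue to miners and is incentive compatible for myopic bidders and miners
is exactly $\gamma_m$. A posted price learned from the chain attains it in the
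limit and converges for every demand. In the long run, the worst-case guarantee
gains nothing from knowledge of the demand or from a richer payment rule.

\subsection{Future work}

Our margins are chosen for a short proof and are too conservative for
deployment. We have not run simulations, and we do not know whether the rate in
Theorem~\ref{thm:rate} is optimal. It would be useful to match that rate with a
constant amount of state and without resets to zero. It also remains to
determine what is achievable when miners are not myopic or transactions have
different sizes.

\appendix

\section{Omitted Proofs from Section~\ref{sec:balanced}}\label{app:balanced}

We use two published results.

\begin{fact}[{\cite[Theorem 2]{AM}}]\label{fact:am}
Consider $n>m$ independent nonnegative values and a threshold $q$ with
$u^+(q)=\gamma$. Serving $\min\{N^+(q),m\}$ uniformly random bidders among those
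with values above $q$ gives welfare at least $\gamma\,\opt$.
\end{fact}

\begin{fact}[{\cite[Corollary 3.7 and Theorem 6.12]{BLM}}]\label{fact:sb}
Let $Z=\sum_{j=1}^k\min\{N_j,m\}$, where the $N_j$ are sums of disjoint
subfamilies of a family of independent Bernoulli variables. Then
$\operatorname{Var}Z\le\E Z$, and for $r>0$,
\[
\Pr[|Z-\E Z|\ge r]\le2\exp\Big(-\frac{r^2}{2\E Z+2r/3}\Big).
\]
\end{fact}

The results in~\cite{BLM} apply to every self-bounding function. Our $Z$ is one:
setting a single variable to zero lowers $Z$ by $0$ or $1$, and these decreases
sum to $\sum_jN_j\mathbf 1_{N_j\le m}\le Z$.

\begin{claim}\label{claim:accept}
If $N$ is a sum of independent Bernoulli variables and
$\E\min\{N,m\}\le\gamma m$, then $a:=\E\min\{1,m/(N+1)\}\ge\gamma$.
\end{claim}
\begin{proof}
By continuity, we may assume $\E\min\{N,m\}<\gamma m$. Regard the variables as
bidders with values in $\{0,1\}$. Add a bidder whose value is $\eta^{-2}$ with
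probability $\eta$ and zero otherwise. For small $\eta$ we still have
$u^+(1/2)<\gamma$. Add $m$ more Bernoulli bidders, with a common success
probability chosen so that $u^+(1/2)=\gamma$. When her value is positive, the
rare bidder is served with probability at most $a$. Fact~\ref{fact:am} gives
$m+a/\eta\ge\gamma\,\opt\ge\gamma/\eta$. Let $\eta\to0$.
\end{proof}

\begin{claim}\label{claim:sensitivity}
Let $(X_i,X_i')$ be independent pairs of Bernoulli variables with
$X_i'\le X_i$. Put $N=\sum_iX_i$ and $N'=\sum_iX_i'$. If
$\E\min\{N,m\}\le(\gamma+\sigma)m$, then
\[
\E\min\{N,m\}-\E\min\{N',m\}\ge\E[N-N']/37.
\]
\end{claim}
\begin{proof}
The bound $m!\le e\,m^{m+1/2}e^{-m}$ gives $1-\gamma\ge2\sigma$. Thus
$Y=m-\min\{N,m\}$ has $\E Y\ge\sigma m=\sqrt m/6$. Fact~\ref{fact:sb} gives
$\operatorname{Var}Y\le m$. By Cauchy--Schwarz,
\[
\Pr[N<m]=\Pr[Y>0]\ge\frac{(\E Y)^2}{(\E Y)^2+m}\ge\frac1{37}.
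\]
Next,
\[
\min\{N,m\}-\min\{N',m\}\ge\sum_i(X_i-X_i')\mathbf 1_{N-X_i<m}.
\]
Indeed, if any term on the right is nonzero, then $N\le m$ and the left side is
$N-N'$. The two factors in each term are independent, and
$\Pr[N-X_i<m]\ge\Pr[N<m]$. Taking expectations proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:welfare}]
Put $S(q)=\sum_i\E\max\{v_i-q,0\}$ and $a(q)=\E\min\{1,m/(N^+(q)+1)\}$. Given
any value $v_i>q$, bidder $i$ is served with probability at least $a(q)$,
because her competitors are independent of her value and number at most
$N^+(q)$. Splitting values into payment and surplus gives
\[
W(q)\ge mq\,u(q)+a(q)S(q),\qquad\opt\le mq+S(q).
\]
Therefore
\begin{equation}\label{eq:split}
W(q)\ge\min\{u(q),a(q)\}\opt\quad\text{for }q>0,\qquad W(0)\ge a(0)\opt.
\end{equation}
Every $q>0$ satisfies $u(q)\ge\gamma-\eps(q)$, so it remains to bound $a(q)$. If
$q\ge q^*$, Claim~\ref{claim:accept} gives $a(q)\ge\gamma$.

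Now let $q<q^*$ be near, and put $N=N^+(q)$. Retain each bidder above $q$
independently, with a probability chosen so that the retained number $N'$ has
$\E\min\{N',m\}=\gamma m$. Claim~\ref{claim:sensitivity} gives
$\E[N-N']\le37m\,\eps(q)$. The function $j\mapsto\min\{1,m/(j+1)\}$ changes by
at most $1/m$ between consecutive integers. Applying Claim~\ref{claim:accept} to
$N'$ gives $a(q)\ge\gamma-37\eps(q)$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:memoryless}}\label{app:memoryless}

\begin{proof}[Proof of Proposition~\ref{prop:lipschitz}]
Since $\alpha L\le1-\alpha$, the map $E_T$ is nondecreasing, so every orbit
$(q_j)$ is monotone. The definitions give
\begin{equation}\label{eq:kernels}
(1+\delta)q\Pr[N(q)\ge m]\le g_{TW}(q)\le g_U(q)=(1+\delta)q\,u(q).
\end{equation}
Thus $E_T(Q)\le Q$ for all large $Q$, and the orbit is bounded. Let $z$ be its
limit. If $z>0$, then $g(z)=z$. If $z=0$, the orbit decreases and
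$g(q_j)\le q_j$ for all $j$.

For UDPP with $1+\delta=1/\gamma$, we obtain $u(z)=u^+(z)=\gamma$ in the first
case and $u^+(0)\le\gamma$ in the second. Either way $z$ is balanced, and
Lemma~\ref{lem:welfare} applies.

For TWDPP, \eqref{eq:kernels} gives $\Pr[N^+(z)\ge m]\le1/(1+\delta)$ in both
cases, so $a(z)\ge\delta/(1+\delta)$. If $z>0$, it also gives
$u(z)\ge1/(1+\delta)$. Now apply~\eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memoryless}]
Suppose that, for every $n$ and every simple $F$, every orbit converges to a
price with welfare at least $c\,\opt$. Write $E^F$ for $E_T$ under $F$.

\vspace{1mm}\noindent\textbf{Step 1: $T(1,\emptyset)<1$.}
For $F=\unif[0,1/2]$ and $q\ge1$, we have $W(q)=0$ and $E^F(q)=T(q,\emptyset)$.
So no orbit stays in $[1,\infty)$. In particular, this interval contains no
fixed point, and by continuity $E^F(q)-q$ has constant sign on it. The sign must
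be negative.

\vspace{1mm}\noindent\textbf{Step 2: full blocks raise the price.}
Call a simple $F$ \emph{skewed} if it is supported in $[1,\infty)$ and its mean
is less than $c$ times the maximum of its support. For such $F$, $n\ge m$, and
$q\in[0,1]$, the block consists of $m$ independent draws from $F$. As
$n\to\infty$, $\opt/m$ tends to the maximum of the support. Thus for large $n$,
every $q\in[0,1]$ has $W(q)<c\,\opt$, and no orbit stays in $(0,1]$. Arguing as
in Step 1,
\begin{equation}\label{eq:up}
E^F(q)>q\qquad\text{for all }q\in(0,1].
\end{equation}
The left side is the same for all $n\ge m$, so~\eqref{eq:up} holds for all
$n\ge m$. Fix $n=m+1$ from now on.

\vspace{1mm}\noindent\textbf{Step 3: a demand on which the price overshoots.}
Let $R=6/c$ and $G=(1-\frac c2)\unif[2,3]+\frac c2\unif[R,R+1]$. The mean of $G$
is less than $3+\frac c2(R+1)<c(R+1)$. For $w\in(0,1]$ and $\eta\in(0,1)$,
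define
\[
F_{w,\eta}=(1-w)\unif[1,1+\eta]+wG,\qquad F_w=(1-w)\unif[0,1/2]+wG.
\]
Every $F_{w,\eta}$ is skewed.

Conditioning on the component from which each value is drawn shows that
$E^{F_w}(1)$ is a polynomial in $w$. Its coefficients are finite, since $T>0$
and the expectation is finite at $w=1/2$. Its value at $w=0$ is
$T(1,\emptyset)<1$. Fix distinct small $w_0,\ldots,w_m>0$ with
$E^{F_{w_j}}(1)<1$. At price $1+\eta$, the distributions $F_{w,\eta}$ and $F_w$
induce the same distribution of blocks. By continuity of $E^{F_{w_j}}$,
\[
E^{F_{w_j,\eta}}(1+\eta)<1\qquad\text{for all $j$ and all small $\eta$.}
\]

Similarly, $P_\eta(w):=E^{F_{w,\eta}}(1)-1$ is a polynomial of degree at most
$m$. By~\eqref{eq:up} it is positive on $(0,1]$, and $P_\eta(1)=E^G(1)-1$ does
not depend on $\eta$. Lagrange interpolation gives
$P_\eta(1)=\sum_j\ell_jP_\eta(w_j)$ with coefficients $\ell_j$ independent of
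$\eta$. Hence
\[
\max_jP_\eta(w_j)\ge\kappa:=\frac{E^G(1)-1}{\sum_j|\ell_j|}>0.
\]
Choose a small $\eta<\kappa$ and a maximizing $j$. Then $f:=E^{F_{w_j,\eta}}$
satisfies~\eqref{eq:up}, $f(1)>1+\eta$, and $f(1+\eta)<1$.

\vspace{1mm}\noindent\textbf{Step 4: an orbit that does not converge.}
We finish with a classical argument on interval maps; compare~\cite{C}. Let $z$
be the smallest point of $[1,1+\eta]$ with $f(z)=1+\eta$. Then $z<1+\eta$, so
$f(q)>q$ on all of $(0,z]$. Also $f^2(z)<1\le z$.

If $f^2(y)=y$ for some $y\in(0,z]$, then $y$ has period exactly two, and its
orbit does not converge. Otherwise $f^2(q)<q$ throughout $(0,z]$, and the even
iterates of $z$ strictly decrease. If the orbit of $z$ converged, its limit
would be less than $z$. The orbit would then eventually stay in $(0,z]$, where
it strictly increases. This is a contradiction.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:qdpp}}\label{app:qdpp}

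The bids in a block are dependent. We control them by expanding over subsets, as
in~\cite{PS}.

\begin{claim}\label{claim:sample}
Suppose $\lambda(q)>0$, and let $J\subseteq(q,\infty)$ be an interval. Let $Y$
count the served bidders with values in $J$ in one block at price $q$. Then
\[
\E2^Y\le\exp\Big(\rho\sum_i\Pr[v_i\in J]\Big),\qquad
\text{where }\rho:=\min\{1,2m/\lambda(q)\}.
\]
\end{claim}
\begin{proof}
Fix a set $I$ of $s\ge1$ bidders and condition on their values lying in $J$. We
show that all of them are served with probability at most $\rho^s$. We may
assume $s\le m$ and $\lambda(q)>2m$. Let $N'$ count the other bidders above $q$,
so $\E N'\ge\lambda(q)-m\ge\lambda(q)/2$. Given $N'$, the probability is at most
$m^s/((N'+1)\cdots(N'+s))$, whether or not $N'+s\le m$. Independence gives
$\E(1-y)^{N'}\le e^{-y\E N'}$ for $y\in[0,1]$. By the beta integral,
\[
\E\frac1{(N'+1)\cdots(N'+s)}
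=\int_0^1\frac{y^{s-1}}{(s-1)!}\E(1-y)^{N'}\,dy\le(\E N')^{-s}.
\]
This proves the bound $\rho^s$. Since $2^Y$ counts the subsets of the served
bidders with values in $J$,
\[
\E2^Y\le\sum_I\prod_{i\in I}\rho\Pr[v_i\in J]
=\prod_i\big(1+\rho\Pr[v_i\in J]\big)
\le\exp\Big(\rho\sum_i\Pr[v_i\in J]\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Condition on the history before $s$, which fixes $q=q_s$. Put $k=t-s+1$.
Consider the $k$ independent blocks that the same values and coins would produce
if the price were frozen at $q$. They coincide with the actual blocks whenever
those form a window. It suffices to bound the probability that the frozen blocks
violate Definition~\ref{def:good}.

If $r>km$, no violation is possible, so assume $r\le km$. By Fact~\ref{fact:sb},
each of the three conditions in (i) fails with probability at most
$2\exp(-3r^2/(8km))=2(t+1)^{-6}$.

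For (ii), suppose $q<q^*$ and put $y=\max\{r,km\eps(q)/3\}$. The set $J(q)$ is
an increasing union of intervals $(q,z]$, each containing fewer than $\theta(q)$
bidders in expectation. So $\sum_i\Pr[v_i\in J(q)]\le\theta(q)$. Also
$k\rho\,\theta(q)=km\eps(q)/18\le y/6$. By Claim~\ref{claim:sample} and Markov's
inequality, (ii) fails with probability at most
\[
e^{y/6}2^{-y}\le e^{-y/2}\le e^{-r/2}\le(t+1)^{-8}.
\]
The last step uses $r\ge r^2/(km)=16\ln(t+1)$. Adding the four bounds proves the
lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moves}]
Write $\eps=\eps(q)$. Let $X$ be the number of bids in the window, and $X^+$ the
number strictly above $q$. Under SRM, these are the first two sums in
Definition~\ref{def:good}(i).

\vspace{1mm}\noindent\textbf{Part (a).}
We have $q>0$ and $km\,u(q)-r<X\le\gamma mk-r$. So $u(q)<\gamma$, which forces
$q>q^*$.

\vspace{1mm}\noindent\textbf{Part (b).}
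Since $X^+\ge\lceil\gamma mk+r\rceil$, we have $q'>q$. If $q'>q^*$, the window
contains at least $\gamma mk+r$ bids above $q^*$. Each block contains at most
$\min\{N^+(q^*),m\}$ such bids, and $u^+(q^*)\le\gamma$. This contradicts the
third condition in (i). Hence $q<q'\le q^*$.

Let $Y$ count the bids of the window in $(q,q']$. Fewer than $\gamma mk+r$ bids
are strictly above $q'$, so $Y>X^+-\gamma mk-r$. The condition for a raise gives
$Y>r$. Condition (i) gives $X^+>km(\gamma+\eps)-r$, and so $Y>km\eps-2r$. Twice
the first inequality plus the second gives $3Y>km\eps$. By (ii), the interval
$(q,q']$ is not contained in $J(q)$. Thus $q'\notin J(q)$, that is,
\[
\lambda(q)-\lambda(q')\ge\frac\eps{18}\max\Big\{m,\frac{\lambda(q)}2\Big\}.
\]
This gives $\lambda(q')\le(1-\eps/36)\lambda(q)$. If $q$ is near, apply
Claim~\ref{claim:sensitivity} to the indicators of $v_i>q$ and $v_i>q'$. It
gives $u^+(q)-u^+(q')\ge\eps/(18\cdot37)=\eps/666$. The last assertion follows
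because $\eps(q')=\max\{u^+(q')-\gamma,0\}$.

\vspace{1mm}\noindent\textbf{Part (c).}
Assume $\eps>0$. If $q<q^*$, then $km(\gamma+\eps)-r<X^+<\gamma mk+2r$. If
$q>q^*$, then $\gamma mk-r<X<km(\gamma-\eps)+r$. In both cases $km\eps<3r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $\Lambda=\ln(t_1+1)$. Define the \emph{loss} of block $t$ to be
$\max\{\gamma-W(q_t)/\opt,0\}$, which is at most $1$. As in the proof of
Theorem~\ref{thm:stability}, discard the blocks of the epoch up to the end of
its last bad window. By Lemma~\ref{lem:good}, the expected number discarded is
at most $\sum_{t\ge1}7t^2(t+1)^{-6}<1$. Divide the remaining blocks into runs.
These satisfy~\eqref{eq:structure}.

Consider a run of length $\ell$ and imbalance $\eps$. If $\eps=0$, it has no
loss. If $\eps>0$ and $\ell>1$, apply Lemma~\ref{lem:moves}(c) to its first
$\ell-1$ blocks. This gives
\[
\ell\le1+\frac{144\Lambda}{m\eps^2},
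\]
which also holds for $\ell=1$. A far run has $m\eps^2>1/36$, so its loss is
$O(\Lambda)$. A near run has $\Lambda/(m\eps^2)\ge1$, so by
Lemma~\ref{lem:welfare} its loss is at most
\begin{equation}\label{eq:near}
37\min\Big\{K\eps,\frac{145\Lambda}{m\eps}\Big\}.
\end{equation}
In particular, the first two runs lose $O(\Lambda+\sqrt{K\Lambda/m})$.

From the third run on, prices increase and are at most $q^*$, so the far runs
precede the near runs. At these far prices, $1/2<\lambda(q)\le n$. Each raise
from one of them multiplies $\lambda$ by at most $1-\sigma/36$. There are
therefore at most $1+216\sqrt m\ln(2n)$ such runs, and together they lose
$O(\sqrt m\ln(2n)\Lambda)$.

The imbalances of the subsequent near runs shrink by a factor of at most
$1-1/666$ from each run to the next. Let $\eps_0=\sqrt{\Lambda/(mK)}$. Use the
second term of~\eqref{eq:near} when $\eps>\eps_0$ and the first when
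$\eps\le\eps_0$. The two sums are bounded by geometric series, of order
$\Lambda/(m\eps_0)$ and $K\eps_0$. Both are $O(\sqrt{K\Lambda/m})$. Adding the
losses and dividing by $K$ proves the theorem.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:limits}}\label{app:limits}

Let $X_z$ be Poisson with mean $z$, and put $\Psi(z)=\E\min\{X_z,m\}$. As
in~\cite[Example 1]{AM}, let $A=m\Pr[X_m<m]/\Pr[X_m>m]$.

\begin{claim}\label{claim:poisson}
For all $z>0$, we have $\varphi(z):=\Psi(z)(1+A/z)\le\gamma(m+A)$.
\end{claim}
\begin{proof}
We have $\Psi(z)=z\Pr[X_z<m]+m\Pr[X_z>m]$ and $\Psi'(z)=\Pr[X_z<m]$. Hence
$\varphi'(z)=\Pr[X_z<m]-Amz^{-2}\Pr[X_z>m]$, which vanishes at $z=m$. Moreover,
\[
e^zz^{1-m}\varphi'(z)=\sum_{j<m}\frac{z^{j+1-m}}{j!}
-Am\sum_{j>m}\frac{z^{j-1-m}}{j!}
\]
is strictly decreasing. So $\varphi$ is maximized at $z=m$, where
$\Psi(m)=\gamma m$.
\end{proof}

We also use Le Cam's inequality~\cite{LC}: the total variation distance between
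$\mathrm{Bin}(n,z/n)$ and $X_z$ is at most $z^2/n$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\eta\in(0,1)$ small enough that $H:=A/\eta\ge2$, and put $V=H+1$. Define
the measure
\[
\mu=\eta^{-1}\unif[1,1+\eta]+\eta\,\unif[H,V],
\]
whose total mass is $M=\eta^{-1}+\eta$. Choose $h>0$ such that every interval of
length $2h$ has $\mu$-measure at most $\eta/V$. For $n\ge2M$, let
\[
F=(1-M/n)\unif[0,\eta]+\mu/n.
\]
Below, the constants in $O(1/n)$ depend only on $m$, $\eta$, and $h$.

The optimum can serve up to $m$ bidders with values at least $1$, including one
with value at least $H$ when there is one. Therefore
\begin{equation}\label{eq:opt}
\opt\ge\Psi(M)+(H-1)(1-e^{-\eta})-O(1/n).
\end{equation}
As $\eta\to0$, the first two terms tend to $m$ and $A$.

\vspace{1mm}\noindent\textbf{Step 1: choosing the bidders.}
Fix a mechanism and a history, and let $c_i$ be the caps of
Lemma~\ref{lem:cap}. Put $d_i=\min\{\max\{c_i,\eta\},V\}$. For some
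$\xi\in[\eta,V]$, infinitely many identities have $d_i\in[\xi,\xi+h]$. Choose
$n$ of them. If validity and payments do not depend on identities, all caps are
equal and any choice works.

Let $x_i(v)$ and $U_i(v)$ be the probability of service and the expected utility
of a truthful bidder $i$ with value $v$, averaged over the other values. A zero
bid pays nothing. Incentive compatibility thus implies that $x_i$ is
nondecreasing and $U_i(v)=\int_0^vx_i$~\cite{M}.

\vspace{1mm}\noindent\textbf{Step 2: free slots are rare.}
Let $y_i=\eta^{-1}\int_0^\eta x_i$. At most $m$ bidders are served, so
$(1-M/n)\sum_iy_i\le m$ and $\sum_iy_i\le2m$. Bids in $(0,c_i)$ pay nothing, so
incentive compatibility makes $x_i$ constant there. Hence $x_i(v)=y_i$ for
$\eta<v<d_i$, and $U_i(d_i)=d_iy_i\le Vy_i$.

\vspace{1mm}\noindent\textbf{Step 3: high bids are treated almost alike.}
Suppose $\xi+2h<v\le V$. Then $d_i<V$, so $c_i\le d_i$. A bidder with value $v$
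could bid $V$ and pay at most $d_i$ when served. Thus
\[
(v-d_i)x_i(V)\le U_i(v)\le Vy_i+(v-d_i)x_i(v).
\]
Divide by $v-d_i\ge h$ and average over $i$. With $\bar x=\frac1n\sum_ix_i$, we
get
\begin{equation}\label{eq:flat}
\bar x(V)\le\bar x(v)+\frac{2mV}{nh}.
\end{equation}
Let $z=\mu((\xi+2h,\infty))\le M$, and suppose $z>0$. The integral of $\bar x$
against $\mu$ over this range is the expected number of served bidders with
values in it. This is at most
$\E\min\{\mathrm{Bin}(n,z/n),m\}\le\Psi(z)+mz^2/n$. Integrating~\eqref{eq:flat}
and dividing by $z$ gives $\bar x(V)\le\Psi(z)/z+O(1/n)$.

\vspace{1mm}\noindent\textbf{Step 4: adding up the welfare.}
Values at most $\eta$ contribute at most $m\eta$. By Step 2, values in
$(\eta,\xi)$ contribute at most $2mVM/n$. Values in $[\xi,\xi+2h]$ contribute at
most $\eta$. The remaining values contribute nothing if $z=0$. Otherwise, since
$\eta V=A+\eta$, they contribute at most
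\[
\bar x(V)\big((1+\eta)z+A+\eta\big)\le\varphi(z)+m\eta+\eta+O(1/n).
\]
Here we used $\Psi(z)\le\min\{m,z\}$. By Claim~\ref{claim:poisson}, the welfare
is at most
\[
\gamma(m+A)+2(m+1)\eta+O(1/n).
\]
Compare this with~\eqref{eq:opt}, choosing first $\eta$ small and then $n$
large. Neither choice depends on the mechanism or the history.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:correlated}]
Draw $j\in\{1,\ldots,n\}$ with probability $n^{-j}/Z$, where $Z$ is the
normalizing constant. Give one uniformly random bidder the value $n^j$, and give
all others the value $n^{j-1}$. The optimal welfare is at least $n/Z$. In any
allocation, the bidders with the lower value contribute at most $m/Z$.

Let $y_{ij}$ be the probability that $i$ is served when everyone bids $n^{j-1}$,
so that $\sum_iy_{ij}\le m$. Let $x_{ij}$ be this probability when $i$ alone
raises her bid to $n^j$. A bidder with value $n^{j-1}$ must not gain from this
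deviation. If $c_i>n^j$, both bids are free, so $x_{ij}\le y_{ij}$. If
$c_i\le n^{j-1}/2$, then $(n^{j-1}/2)x_{ij}\le n^{j-1}y_{ij}$, so
$x_{ij}\le2y_{ij}$. For each $i$, at most two indices $j$ satisfy
$n^{j-1}/2<c_i\le n^j$. Hence $\sum_{i,j}x_{ij}\le2mn+2n$.

The bidder with the higher value contributes
$\frac1{nZ}\sum_{i,j}x_{ij}\le(2m+2)/Z$. The total welfare is therefore at most
$(3m+2)/Z$.
\end{proof}

\end{document}
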